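\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\cov}{\mathtt{cov}}
\newcommand{\Stab}{\textsf{Stabilize}}
\newcommand{\Tighten}{\textsf{Tighten}}
\newcommand{\Grab}{\textsf{Grab}}
\newcommand{\Relax}{\textsf{Relax}}

\title{Dynamic Set Cover by Coordinate Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Gupta, Krishnaswamy, Kumar and Panigrahi on weighted set cover under element arrivals and departures. All algorithms are deterministic, and all bounds on recourse and update time are amortized.
\begin{itemize}
\item For recourse, coordinate descent on one explicit function is $O(\min\{f,\log n\})$-competitive and changes at most five sets per update. Earlier proofs analyze a greedy algorithm and a randomized algorithm separately, and then combine them.
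\item For update time, a variant with three threshold rules is $O(\min\{f,\log n\})$-competitive with $O(f\log n)$ update time. With one rule removed, it is $O(f)$-competitive with $O(f^2)$ update time; the original ratio for this update time was $O(f^3)$.
\end{itemize}
In both settings an element pays its price twice: once to a single set containing it, and once in equal shares to all the sets containing it.
\end{abstract}

\section{Introduction}

A set cover instance consists of a universe $U$ and a family $\mathcal F$ of subsets with non-negative costs. Offline, the greedy algorithm finds a cover within a factor $O(\log n)$ of the cheapest one~\cite{Chv79}, where $n$ is the number of elements. Linear programming gives a factor $f$, the largest number of sets containing one element~\cite{Hoc82}. In the \emph{fully dynamic} problem, elements arrive and depart one at a time, and a cheap cover of the active elements is required after every update. The effort of maintaining it is measured either by the number of sets added and dropped (the \emph{recourse}) or by the running time (the \emph{update time}).

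Gupta, Krishnaswamy, Kumar and Panigrahi~\cite{GKKP17} showed that constant recourse suffices to match both offline factors up to constants, and they gave companion bounds for update time. Their proofs use four algorithms, three token arguments, and a combiner that moves elements between algorithms. This paper gives a more direct route to the same theorems.

\subsection{Our Results}

At time $t$, let $n_t$ be the number of active elements, $f_t$ the largest number of sets containing an active element, and $\Delta_t\le n_t$ the largest number of active elements in a set. Put $n=\max_t n_t$ and $f=\max_t f_t$.

\begin{theorem}[Recourse]\label{thm:recourse}
Fully dynamic set cover has a deterministic polynomial-time algorithm that is $O(\min\{f_t,\log\Delta_t\})$-competitive at every time $t$, and adds or drops at most $5t$ sets during the first $t$ updates.
\end{theorem}

This contains all three assertions of \cite[Theorem~1.1]{GKKP17}: the ratio $O(\log n_t)$, the ratio $O(f_t)$, and their minimum. The last two were obtained there with randomization. The whole proof is in Section~\ref{sec:recourse}.

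\begin{theorem}[Update Time]\label{thm:time}
Fully dynamic set cover has deterministic algorithms that are
\begin{itemize}
\item[(a)] $O(\min\{f_t,\log\Delta_t\})$-competitive with $O(f\log n)$ amortized update time, and
\item[(b)] $O(f_t)$-competitive with $O(f^2)$ amortized update time.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1.2]{GKKP17}. Part~(a) gives both their ratio $O(\log n_t)$ in time $O(f\log n)$ and their combined ratio $O(\min\{f_t^3,\log n_t\})$ in time $O(f(f+\log n))$. Part~(b) improves their ratio $O(f_t^3)$. We do not revisit their exponential-time result on worst-case recourse.

\subsection{Our Techniques}

\textbf{Recourse.} We give each set a non-negative integer and buy the sets whose integer is positive. A potential $\Phi$ adds up these integers and a penalty for each element. The algorithm changes one integer whenever this lowers $\Phi$ by at least $1/2$. An arrival raises $\Phi$ by at most $2$, so the recourse bound is immediate.

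What remains is a static statement about local minima of $\Phi$. The penalty of an element depends on a \emph{maximum plus an average} over the sets containing it, and the slope of the penalty serves as the element's price. We test a local minimum against three changes. Decreasing an integer by one shows that the prices pay for the cover. Increasing it by one acts on the average and gives the factor $f_t$. Increasing it by a power of two acts on the maximum and gives the factor $\log\Delta_t$. No levels, token transfers, random choices or combiner are needed.

\smallskip\noindent\textbf{Update Time.} To run quickly, we keep the same way of paying for sets, but replace the test on $\Phi$ by thresholds on a few counters. Three counting inequalities then bound the work of both algorithms in Theorem~\ref{thm:time}.

\subsection{Related Work}

The closest work, and the simplest earlier proof of the logarithmic recourse result that we know, is by Gupta and Levin~\cite{GL20}. In the more general setting of submodular cover, they replace the tokens of~\cite{GKKP17} by a potential based on Tsallis entropy. They maintain a permutation of the sets under two kinds of moves. For the frequency bound they still use a separate randomized algorithm and a combiner.

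Paying for recourse with one potential is their idea, and scaling an element by the inverse of its cheapest covering cost comes from the volumes of~\cite{GKKP17}. Indeed, if one deletes the average from our potential, fixes an assignment of elements to sets, and minimizes over real variables, the result is a square-root potential of their kind. What we add is the coordinate form, which removes the permutation, and the average, which yields the frequency bound from the same local minimum. Letting a potential drive the search is known as non-oblivious local search; Gupta, Lee and Li~\cite{GLL23} use it for offline set cover. Our cost bounds use standard dual fitting~\cite{Chv79}, grouped by scales as in~\cite{GKKP17}.

Section~\ref{sec:time} stays closer to earlier algorithms. Its caps are the levels of the primal-dual algorithms in~\cite{BHI15,GKKP17}. Its rule \Grab{} adapts the greedy step of~\cite{GKKP17}, and its phase argument adapts their up-epoch lemma. Splitting the price into shares is what lets us dispense with down-epochs, asymmetric token transfers and the combiner.

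The ratio $O(f^3)$ in time $O(f^2)$ was found independently in~\cite{BCH17}. Later deterministic algorithms reach the ratio $(1+\varepsilon)f$ with update times that depend logarithmically on $n$ or on the spread of the costs; see~\cite{BHNW21,SUZ24}. For the ratio $O(\log n)$, worst-case recourse bounds with weights were obtained recently in~\cite{BCFP26,PS26}. In particular, Paul and Solomon~\cite{PS26} achieve $O(1)$ recourse and $O(f\log n)$ update time together in the worst case. This is stronger than our logarithmic bounds, and its proof is much longer.

\subsection{Notation}

Set $S$ has cost $c_S$. The active set $A$ starts empty, and $\Opt_t$ is the cost of its cheapest cover at time $t$. An arriving element $e$ reveals the sets containing it. We write $f_e$ for their number and $c_e$ for the least of their costs. Throughout, ``$e\in S$'' refers to \emph{active} elements only. Logarithms are binary, and $O(\log x)$ means $O(1+\log x)$.

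An element with $c_e=0$ can be covered by a free set while it is active and hidden from the algorithm. This takes at most one change and $O(f)$ time per update, so we assume that all costs are positive.

Given prices $y_e\ge0$, let $y(X)=\sum_{e\in X}y_e$. Summing over the sets of an optimal cover shows that
\begin{equation}\label{eq:dual}
\text{if } y(S)\le\beta c_S \text{ for all } S\in\mathcal F, \text{ then } y(A)\le\beta\,\Opt_t.
\end{equation}

\section{An $O(\min\{f_t,\log\Delta_t\})$-Competitive $O(1)$-Recourse Algorithm}\label{sec:recourse}

Each set $S$ holds an integer $k_S\ge0$, initially $0$, and the solution is $\{S:k_S\ge1\}$. Define
\[
x_S=\frac{k_S}{c_S},\qquad
N_e=\max_{S\ni e}x_S+\frac1{f_e}\sum_{S\ni e}x_S,\qquad
\Phi=\sum_S k_S+\sum_{e\in A}\frac1{c_eN_e}.
\]
We call $1/(c_eN_e)$ the \emph{penalty} of $e$. It is infinite exactly when $e$ is uncovered.

\begin{leftbar}
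\noindent\textbf{Arrival of $e$.} Add $1$ to $k_S$ for a cheapest set $S$ containing $e$. Run \Stab.

\smallskip\noindent\textbf{Departure of $e$.} Remove $e$ from $A$. Run \Stab.

\smallskip\noindent\textbf{Stabilize.} While $\Phi$ can be lowered by at least $1/2$ by giving a single $k_S$ a new non-negative integer value, make such a move.
\end{leftbar}

\subsection{Competitive Ratio}

Consider a \emph{stable} state, in which $\Phi$ is finite and no move is available. For each active $e$, choose a set $\varphi(e)$ attaining the maximum in $N_e$. Define its price, and its share in each set $S\ni e$, by
\[
y_e=\frac1{c_eN_e^2},\qquad a_{eS}=\mathbf 1[S=\varphi(e)]+\frac1{f_e}.
\]
Thus $\sum_{S\ni e}a_{eS}=2$ and $\sum_{S\ni e}a_{eS}x_S=N_e$.

\begin{lemma}\label{lem:paid}
If $k_S\ge1$, then $c_S\le8\sum_{e\in S}a_{eS}y_e$. Hence the solution costs at most $16\,y(A)$.
\end{lemma}
\begin{proof}
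Suppose that $\sum_{e\in S}a_{eS}y_e<c_S/8$, and decrease $k_S$ by $1$. For $e\in S$, this lowers $N_e$ by at most $\delta_e=a_{eS}/c_S$. Since $a_{eS}\le2$ and $c_e\le c_S$,
\[
\Big(\frac{\delta_e}{N_e}\Big)^2=\frac{a_{eS}^2\,c_e\,y_e}{c_S^2}\le\frac{2a_{eS}y_e}{c_S}<\frac14.
\]
So $\delta_e<N_e/2$, and the penalty of $e$ grows by at most
\[
\frac{\delta_e}{c_eN_e(N_e-\delta_e)}\le\frac{2a_{eS}y_e}{c_S}.
\]
These terms sum to less than $1/4$. Thus $\Phi$ falls by more than $3/4$, contradicting stability. The second claim follows by summing over the solution.
\end{proof}

\begin{lemma}\label{lem:feasible}
If $A\ne\emptyset$, every set $S$ satisfies $y(S)\le\min\{8f_t,\ 16\log\Delta_t+51\}\cdot c_S$.
\end{lemma}
\begin{proof}
Adding an integer $j\ge1$ to $k_S$ would raise $N_e$, for each $e\in S$, to a value
\[
N_e'\ge\max\Big\{\frac j{c_S},\ N_e+\frac j{f_ec_S}\Big\}.
\]
By stability,
\begin{equation}\label{eq:stable}
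\sum_{e\in S}\Big(\frac1{c_eN_e}-\frac1{c_eN'_e}\Big)<j+\frac12<2j,
\end{equation}
and every term on the left is non-negative. Taking $j=1$ and a cheapest set containing $e$ gives $c_eN_e'\ge1$, and therefore
\begin{equation}\label{eq:small}
\frac1{c_eN_e}<3\qquad\text{for every active } e.
\end{equation}

\emph{The frequency bound.} Take $j=1$. By~\eqref{eq:small}, the quantity $\delta=1/(f_ec_S)$ satisfies $\delta\le1/c_e<3N_e$. So the term of $e$ in~\eqref{eq:stable} is at least
\[
\frac{\delta}{c_eN_e(N_e+\delta)}\ge\frac{\delta y_e}4\ge\frac{y_e}{4f_tc_S}.
\]
Hence $y(S)\le8f_tc_S$.

\emph{The logarithmic bound.} For $j=1,2,4,\dots$, let $X_j=\{e\in S: j/4<c_SN_e\le j/2\}$. These classes partition $S$, because $c_SN_e>1/3$ by~\eqref{eq:small}. Apply~\eqref{eq:stable} with $j$. An element of $X_j$ has $N_e'\ge2N_e$, so its term is at least
\[
\frac1{2c_eN_e}=\frac{y_eN_e}2\ge\frac{j\,y_e}{8c_S}.
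\]
Hence $y(X_j)\le16c_S$. At most $\log\Delta_t+3$ classes have $j<4\Delta_t$. An element of any other class has $c_SN_e>\Delta_t$, so $y_e<3/N_e<3c_S/\Delta_t$ by~\eqref{eq:small}. These elements together contribute at most $3c_S$.
\end{proof}

\subsection{Recourse}

\begin{proof}[Proof of Theorem~\ref{thm:recourse}]
The potential starts at $0$ and is never negative. An arrival raises it by at most $2$: one for the increment, and at most one for the new penalty, since the increment makes $N_e\ge1/c_e$. A departure does not raise it. So $\Phi$ stays finite, which means that the solution is a cover, and the first $t$ updates cause at most $4t$ moves. Each move or arrival adds or drops at most one set, for a total of at most $5t$. Every update ends in a stable state, so Lemmas~\ref{lem:paid} and~\ref{lem:feasible} and~\eqref{eq:dual} give the competitive ratio.

Finally, in a stable state Lemma~\ref{lem:paid} and~\eqref{eq:small} give $\sum_Sk_S=\sum_Sc_Sx_S\le8\sum_ey_eN_e\le24n_t$, and hence $\Phi\le27n_t$. So the next update makes $O(n_t+1)$ moves. Each is found in polynomial time by trying the values $0,1,\dots,\lfloor\Phi\rfloor$ for every set.
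\end{proof}

\section{Algorithms with $O(f\log n)$ and $O(f^2)$ Update Time}\label{sec:time}

Round all costs up to powers of two, losing a factor of $2$. Each set now has a \emph{cap} $\pi_S\le c_S$, which is a power of two and initially equals $c_S$. We write $k_S=c_S/\pi_S\ge1$. The price of an active element is $y_e=\min_{S\ni e}\pi_S$, and one set attaining this minimum is its \emph{owner}. Let $\cov(S)$ be the set of elements owned by $S$. The solution consists of all owners, so it is always a cover. The \emph{load} of $S$ is the sum of the equal shares it receives:
\[
L_S=\sum_{e\in S}\frac{y_e}{f_e}.
\]

\begin{leftbar}
\noindent\textbf{Arrival or departure of $e$.} Compute the price and owner of $e$, or remove $e$. Run \Stab.

\smallskip\noindent\textbf{Stabilize.} Make the following moves until none applies, using \Relax{} only when no other move applies to any set.
\begin{itemize}
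\item \Tighten$(S)$: if $L_S>18c_S$, halve $\pi_S$.
\item \Grab$(S,p)$: if the elements of $S$ with price exactly $p$ have total price more than $18c_S$, set $\pi_S=p/2$.
\item \Relax$(S)$: if $\pi_S<c_S$ and $y(\cov(S))+L_S<c_S$, double $\pi_S$.
\end{itemize}
After \Tighten{} or \Grab, the elements of $S$ priced above the new cap take that cap as their price and $S$ as their owner. After \Relax, the elements of $\cov(S)$ recompute their prices and owners.
\end{leftbar}

Algorithm~(a) uses all three moves, and algorithm~(b) omits \Grab. Note that \Grab{} lowers the cap, since $p\le\pi_S$. Only \Relax{} raises prices, and a price that rises exactly doubles.

\subsection{Competitive Ratio}

\begin{lemma}\label{lem:cost}
When no move applies, the solution costs $O(f_t)\,\Opt_t$. For algorithm~(a), it also costs $O(\log\Delta_t)\,\Opt_t$.
\end{lemma}
\begin{proof}
Every owner $S$ satisfies $c_S\le y(\cov(S))+L_S$. If $\pi_S=c_S$, this holds because an owned element has price $c_S$; otherwise it holds because \Relax{} does not apply. Summing, the solution costs at most $2y(A)$.

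Since \Tighten{} does not apply, every set has $y(S)\le f_tL_S\le18f_tc_S$. The prices in $S$ are powers of two not exceeding $c_S$. Those that are at most $c_S/\Delta_t$ total at most $c_S$. There are at most $\log\Delta_t+1$ larger values, and in algorithm~(a) each contributes at most $18c_S$, since \Grab{} does not apply. Now use~\eqref{eq:dual}.
\end{proof}

\subsection{Bounding the Update Time}

Stop the execution after any number of moves, and define:
\begin{itemize}
\item $I$, the number of arrivals;
\item $V$, the sum of all increases of the numbers $k_S$;
\item $R$, the sum of $|\cov(S)|$ over all \Relax{} moves, taken just before the move;
\item $D$, the number of times that the price of an element has fallen.
\end{itemize}
Prices have risen at most $R$ times. The decreases of the $k_S$ total at most $V$, because each $k_S$ starts at its least possible value. In particular there have been at most $2V$ moves, so the next lemma also shows that \Stab{} terminates.

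\begin{lemma}\label{lem:count}
In algorithm~(a), $V+R+D=O(I\log n)$. In algorithm~(b), $V+R+D=O(fI)$.
\end{lemma}
\begin{proof}
Write $V=V_T+V_G$ for the increases due to \Tighten{} and \Grab. We first prove
\begin{equation}\label{eq:three}
R\le2V,\qquad V_G\le D/9,\qquad V_T\le(I+R)/8.
\end{equation}
A \Relax{} move has $|\cov(S)|<c_S/\pi_S=k_S$ and decreases $k_S$ by $k_S/2$. This gives the first inequality. A \Grab{} move increases $k_S$ by at most $2c_S/p$ and lowers more than $18c_S/p$ prices. This gives the second.

For the third, fix $S$ and cut the execution into \emph{phases} at the moves \Relax$(S)$. A phase begins with $L_S<2c_S$, and $\pi_S$ never rises during it. Suppose the last \Tighten$(S)$ of a phase is made at cap $\pi$. The moves \Tighten$(S)$ of this phase are made at distinct caps $\pi'\ge\pi$, and each adds $c_S/\pi'$ to $k_S$. Together they add at most $2c_S/\pi$.

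Now follow the quantity $\sum_{e\in S}\min\{y_e,\pi\}/f_e$. It is below $2c_S$ when the phase begins. Just before that last move it equals $L_S$, which exceeds $18c_S$. It grows only when some $e\in S$ arrives or rises in price, and then by at most $\pi/f_e$. Let each such event give weight $1/f_e$ to each set containing $e$. Then $S$ receives weight at least $16c_S/\pi$ during the phase, which is at least eight times the phase's contribution to $V_T$. The total weight given out is at most $I+R$. This proves~\eqref{eq:three}.

\emph{Algorithm~(a).} \Tighten{} requires $n\pi_S>18c_S$ and \Grab{} requires $np>18c_S$, so $k_S\le n$ at all times. Hence $c_e/n\le y_e\le c_e$. A rise doubles a price and a fall at least halves it, so $D\le R+I\log n$. With~\eqref{eq:three},
\[
V\le\frac{I+2V}8+\frac{2V+I\log n}9\le\frac V2+\frac{I(1+\log n)}8.
\]
So $V$, and with it $R$ and $D$, is $O(I\log n)$.

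\emph{Algorithm~(b).} Here $V=V_T\le(I+2V)/8$, so $V$ and $R$ are $O(I)$. Loads grow only through arrivals and \Relax{} moves, and these happen only when $L_S\le18c_S$ for all $S$. An arrival adds at most $c_S$ to $L_S$, and a \Relax{} move at most doubles it. Thus $L_S\le36c_S$ at all times. A \Tighten{} move at cap $\pi$ therefore lowers at most $fL_S/\pi\le36f\,c_S/\pi$ prices, while it adds $c_S/\pi$ to $V$. So $D\le36fV$.
\end{proof}

\noindent\textbf{Data Structures.} We use the usual RAM model, in which arithmetic on costs, including rounding to a power of two and taking its exponent, takes constant time. Each set $S$ stores $\pi_S$, $L_S$, the list $\cov(S)$, and, for each price $p$, a \emph{bucket} listing its elements of that price. All lists are doubly linked and record their lengths, and each element points to its cells. So inserting an element, deleting it, or recomputing its price and owner takes $O(f)$ time.

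The buckets of $S$ form an array indexed by $\log(c_S/p)$. No move uses an index above $\log n$, so one entry per bit of a machine word suffices, and smaller prices are left out of the buckets. The array is created in constant time by lazy initialization~\cite[Exercise~2.12]{AHU74} when $S$ is first seen.

A \Relax{} move scans $\cov(S)$. The other two moves scan the buckets above the new cap and up to the old one, and the number of these buckets is at most the increase of $k_S$. Whether a move applies is a constant-time test on the stored numbers, since $y(\cov(S))=\pi_S|\cov(S)|$. Whenever a stored number changes, we queue the at most two moves whose tests involve it, and we perform each test on dequeuing. \Relax{} moves use a second queue, served only when the first is empty.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Lemma~\ref{lem:cost} gives the competitive ratios. With these data structures, the first $t$ updates take time $O(V+f(t+R+D))$. By Lemma~\ref{lem:count}, this is $O(tf\log n)$ for algorithm~(a) and $O(tf^2)$ for algorithm~(b).
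\end{proof}

{\small
\begin{thebibliography}{BHNW21}

\bibitem[AHU74]{AHU74} A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman. \emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem[BCFP26]{BCFP26} S.~Bhattacharya, R.~Cen, E.~Farokhnejad and D.~Panigrahi. Fully dynamic weighted set cover: worst-case recourse and update time. arXiv:2612.12993, 2026.

\bibitem[BCH17]{BCH17} S.~Bhattacharya, D.~Chakrabarty and M.~Henzinger. Deterministic fully dynamic approximate vertex cover and fractional matching in $O(1)$ amortized update time. In \emph{IPCO}, 2017.

\bibitem[BHI15]{BHI15} S.~Bhattacharya, M.~Henzinger and G.~F. Italiano. Design of dynamic algorithms via primal-dual method. In \emph{ICALP}, 2015.

\bibitem[BHNW21]{BHNW21} S.~Bhattacharya, M.~Henzinger, D.~Nanongkai and X.~Wu. Dynamic set cover: improved amortized and worst-case update time. In \emph{SODA}, 2021. arXiv:2002.11171.

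\bibitem[Chv79]{Chv79} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem[GKKP17]{GKKP17} A.~Gupta, R.~Krishnaswamy, A.~Kumar and D.~Panigrahi. Online and dynamic algorithms for set cover. In \emph{STOC}, 2017. Theorem numbers refer to arXiv:1611.05646.

\bibitem[GL20]{GL20} A.~Gupta and R.~Levin. Fully-dynamic submodular cover with bounded recourse. In \emph{FOCS}, 2020. Corrected version: arXiv:2009.00800.

\bibitem[GLL23]{GLL23} A.~Gupta, E.~Lee and J.~Li. A local search-based approach for set covering. In \emph{SOSA}, 2023. arXiv:2211.04444.

\bibitem[Hoc82]{Hoc82} D.~S. Hochbaum. Approximation algorithms for the set covering and vertex cover problems. \emph{SIAM Journal on Computing}, 11(3):555--556, 1982.

\bibitem[PS26]{PS26} K.~Paul and S.~Solomon. Weighted set cover with constant worst-case recourse: from exponential to best-known update time. arXiv:2612.12840, 2026.

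\bibitem[SUZ24]{SUZ24} S.~Solomon, A.~Uzrad and T.~Zhang. A lossless deamortization for dynamic greedy set cover. In \emph{FOCS}, 2024. arXiv:2407.06431.

\end{thebibliography}
}

\end{document}
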